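\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{Homology of finite covers, mapping class groups,\\ and linear representations of $\operatorname{Aut}(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\DeclareMathOperator{\Mod}{Mod}
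\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
The homology of finite covers of graphs gives many linear representations of $\Aut(F_n)$. We prove that for $n\geq 29$ it cannot be avoided. If a complex representation $V$ of $\Aut(F_n)$ gives even one braid an eigenvalue that is not a root of unity, then part of the homology of a finite cover appears in $\End(V)$. The same holds with braids replaced by mapping classes of a one-boundary surface of genus at most $(n-4)/2$. Consequently, every homomorphism from a finite index subgroup of $\Aut(F_n)$ to a compact Lie group has finite image on these braid groups and mapping class groups. There is no restriction on the dimension of the representation.
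\end{abstract}
{\small\tableofcontents}

\section{Introduction}

Let $Y\to X$ be a finite regular cover of a graph with $\pi_1(X)=F_n$. A finite index subgroup of $\Aut(F_n)$ lifts to $Y$ and acts on $H_1(Y;\C)$. Grunewald--Lubotzky \cite{GL} used these actions to produce many arithmetic quotients, and Farb--Hensel \cite{FH} related their structure to the topology of the cover. This paper concerns the converse problem, which is the analogue for $\Aut(F_n)$ of Margulis superrigidity.

\begin{question}[{\bf Superrigidity}]\label{q:main}
Does every linear representation of $\Aut(F_n)$ with infinite semisimple image come from the homology of finite covers?
\end{question}

Surfaces suggest where to look for a counterexample. Braid groups and mapping class groups act on the homology of covers, but they also have quantum representations. These are homomorphisms to compact Lie groups, and they usually have infinite image \cite{Fun}. Since $\Aut(F_n)$ contains braid groups and mapping class groups, one can ask whether any such representation extends to it. We will show that none does, even virtually and even as a summand of a larger unitary representation.

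\para{The main theorem.}
Fix a basis $x_1,\dots,x_n$ of $F_n$. We regard the automorphism group of a free factor as a subgroup of $\Aut(F_n)$ by letting it fix a complementary basis. Write $\Sigma_g^1$ for the compact oriented surface of genus $g$ with one boundary component.

\begin{definition}[{\bf Surface type}]
A subgroup of $\Aut(F_n)$ has \emph{surface type} if it is conjugate to one of the following:
\begin{enumerate}
\item the braid group $B_n$, with the Artin action;
\item the group $\Mod(\Sigma_g^1)<\Aut(F_{2g})$, where $2\leq 2g\leq n-4$;
\item the group $\Aut(F_2)$.
\end{enumerate}
\end{definition}

The \emph{transvection subgroup} $U<\Aut(F_n)$ consists of the automorphisms that fix $F_{n-1}=\langle x_1,\dots,x_{n-1}\rangle$ and send $x_n$ to $x_na$ for some $a\in F_{n-1}$. Our main result is a dichotomy governed by this subgroup. All representations in this paper are finite dimensional.

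\begin{theorem}[{\bf Dichotomy}]\label{thm:main}
Let $n\geq 29$, and let $\rho:\Aut(F_n)\to\GL(V)$ be a complex representation.
\begin{enumerate}
\item Suppose $\rho(U)$ is infinite. Then $\rho(U)$ is virtually unipotent. Moreover, there is a finite characteristic cover $Y$ of the wedge of $n-1$ circles such that a nonzero quotient of the $\Aut(F_{n-1})$-representation $H_1(Y;\C)$ is a subquotient of $\End(V)$.
\item Suppose $\rho(U)$ is finite. Then $\rho(H)$ is virtually unipotent for every subgroup $H$ of surface type.
\end{enumerate}
\end{theorem}

Part (1) follows quickly from known results. The substance of the theorem is part (2).

Liu \cite{Liu} proved that every pseudo-Anosov mapping class has an eigenvalue off the unit circle on the homology of some finite cover. Theorem~\ref{thm:main} immediately gives a statement in the opposite direction.

\begin{corollary}[{\bf Covers are unavoidable}]\label{cor:eigen}
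Let $n\geq 29$. Suppose that some element of a subgroup of surface type has an eigenvalue under $\rho$ that is not a root of unity. Then $\End(V)$ contains part of the homology of a finite cover, as in Theorem~\ref{thm:main}(1).
\end{corollary}

It also rules out the extension of quantum representations.

\begin{theorem}[{\bf Representations without unipotents}]\label{thm:unitary}
Let $n\geq 29$, let $\Gamma<\Aut(F_n)$ have finite index, and let $\rho:\Gamma\to\GL_d(\C)$ be a representation whose image contains no nontrivial unipotent element. For example, $\rho$ can be any unitary representation. Then $\rho(\Gamma\cap H)$ is finite for every subgroup $H$ of surface type.
\end{theorem}

Both theorems apply in particular to representations of $\Out(F_n)$.

These results are only a partial answer to Question~\ref{q:main}. In case (1) we do not show that all of $V$ is built from covers. In case (2) we control the subgroups of surface type, but not the whole of $\Aut(F_n)$; see Remark~\ref{rem:limits}.

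\para{Earlier work.}
Formanek--Procesi \cite{FP} proved that $\Aut(F_n)$ is not linear for $n\geq 3$. The closest predecessor of our results is the following recent strengthening, which settles a conjecture of Formanek--Zelmanov and Lubotzky (see \cite{Lub}).

\begin{theorem}[{\bf Hanany} {\cite[Theorem 1.2]{Han}}]\label{thm:hanany}
For $m\geq 3$, the image of $\Inn(F_m)$ under any complex representation of $\Aut(F_m)$ is virtually unipotent.
\end{theorem}

Avni--Gelander \cite{AG} prove a related statement for unitary representations of $F_n$ itself. Theorem~\ref{thm:hanany} concerns a subgroup that is virtually unipotent in every representation. Subgroups of surface type are different, since they have exponentially growing images on the homology of covers.

It matters that Theorem~\ref{thm:main} refers to all of $U$ and not to a single transvection. Farb--Hensel \cite{FH} asked whether lifts of primitive loops always span $H_1(Y;\C)$. Malestein--Putman \cite{MP} showed that they need not, and used this to build representations with infinite image in which Nielsen transvections have finite order.

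\para{Idea of the proof.}
Suppose that $\rho(U)$ is finite. Take two subsurfaces whose fundamental groups $A$ and $B$ generate a free factor $A*B$ of $F_n$. In \S\ref{sec:transvections} we show that their mapping class groups have virtually commuting images, \emph{even if the subsurfaces cross}.

In \S\ref{sec:norms} we use harmonic maps to attach a norm on the representation to each pants decomposition. A move in a four-holed sphere $Z$ does not change the norm of a vector that has finite orbit under $\Mod(Z)$. This is a variant of an argument of Lasell--Ramachandran \cite{LR} from the theory of Shafarevich morphisms. That theory was first applied to $\Aut(F_n)$ by Hanany \cite{Han}.

The two facts are combined in \S\ref{sec:braids}. We spread a subsurface thinly through a punctured disk, and then realize its braid group by a sequence of moves, each of which virtually commutes with it. This braid group must therefore preserve a norm. In \S\ref{sec:genus} we pass to positive genus and finish the proofs.

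\section{Transvections and the homology of covers}\label{sec:transvections}

We begin with notation. Write $F=F_n$. The \emph{closure} of a linear group means its Zariski closure, and $\bG^\circ$ denotes the identity component of an algebraic group $\bG$. A linear group is virtually unipotent exactly when the identity component of its closure is unipotent.

For $m\geq 5$ the group $\Aut(F_m)$ has property (T) \cite{KNO,KKN}, so its finite index subgroups have finite abelianization. If $\bG$ is the closure of a linear image of $\Aut(F_m)$, then $\bG^\circ$ has no nontrivial torus quotient. Hence
\begin{equation}\label{eq:radical}
\text{the solvable radical of $\bG^\circ$ is unipotent.}
\end{equation}

\subsection{Infinite image}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $A=F_{n-1}$. For $a\in A$ let $\tau_a\in U$ send $x_n$ to $x_na$. Then $a\mapsto\tau_a$ is an isomorphism $A\to U$, and $\phi\tau_a\phi^{-1}=\tau_{\phi(a)}$ for $\phi\in\Aut(A)$. Let $\bU$ be the closure of $\rho(U)$, with Lie algebra $0\neq\fu\subset\End(V)$, and put
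\[R=\{a\in A:\rho(\tau_a)\in\bU^\circ\}.\]
The group $\rho(\Aut(A))$ normalizes $\bU$. So $R$ is a characteristic subgroup of finite index in $A$, and its image is dense in $\bU^\circ$.

The action of $\Inn(A)$ on $\fu$ agrees with the adjoint action of $\rho(U)$. It is virtually unipotent by Theorem~\ref{thm:hanany}, so $\fu$ is nilpotent by Engel's theorem. Thus $\bU^\circ$ is the direct product of a torus $\mathbf T$ and a unipotent group.

Suppose that $\mathbf T\neq 1$. By rigidity of tori, a finite index subgroup of $\Aut(A)$ centralizes $\mathbf T$. The image of $R$ in $\mathbf T$ is an infinite finitely generated abelian group. We therefore obtain a nonzero homomorphism $\beta:R\to\Z$ with finite $\Aut(A)$-orbit. Let $\Lambda<\Aut(A)$ be the finite index subgroup that fixes $\beta$ and acts trivially on $A/R$. For each $a\in A$, the map
\[\Lambda\to\Z,\qquad \phi\mapsto\beta(a^{-1}\phi(a))\]
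is a homomorphism, so it is zero. Taking $\phi$ to be conjugation by $r\in R$ gives $\beta(a^{-1}ra)=\beta(r)$. Hence $\beta$ lies in $H^1(R;\Q)^A=H^1(A;\Q)$. But $\GL_{n-1}(\Z)$ has no nonzero finite orbit on this space, a contradiction.

So $\bU^\circ$ is unipotent, and its abelianization is the nonzero vector group $\fu/[\fu,\fu]$. Let $Y$ be the cover with $\pi_1(Y)=R$. By density, $R\to\bU^\circ$ induces an $\Aut(A)$-equivariant surjection $H_1(Y;\C)\to\fu/[\fu,\fu]$.
\end{proof}

\subsection{Finite image}

We first reduce Theorem~\ref{thm:main}(2) to representations of $\Out(F)$. Let $\bG$ be the closure of $\rho(\Aut(F))$, and let $\mathbf R$ be its unipotent radical. By \eqref{eq:radical} the group $\bG^\circ/\mathbf R$ is semisimple. Let $\bar\rho$ be the action of $\Aut(F)$ on its Lie algebra.

By Theorem~\ref{thm:hanany}, the image of $\Inn(F)$ in $\bG/\mathbf R$ is a finite normal subgroup. It therefore centralizes $\bG^\circ/\mathbf R$, and $\bar\rho$ factors through $\Out(F)$. The kernel of the action of $\bG$ on this Lie algebra has identity component $\mathbf R$. So if $\bar\rho(H)$ is virtually unipotent, then so is $\rho(H)$. We may thus make the following assumption, which remains in force until Theorem~\ref{thm:main} is proved:
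\begin{equation}\label{eq:standing}
\text{$n\geq 29$, the group $\rho(U)$ is finite, and $\rho$ factors through $\Out(F)$.}
\end{equation}

Let $A$ be a free factor of $F$, and write $F=A*F(T)$ for a finite set $T$. Let $N(A,T)$ be the group of automorphisms that fix $A$ pointwise and send each $t\in T$ into $AtA$. It is normalized by $\Aut(A)$. It is also a product of $2|T|$ commuting subgroups, each conjugate into $U$. Hence
\[\rho(N(A,T))\ \text{is finite.}\]
Modulo $\Inn(F)$, the subgroup $\Inn(A)<\Aut(A)$ is contained in $N(A,T)$.

When $A$ has rank at least $2$, let $\bL(A)$ be the identity component of the closure of $\rho(\Aut(A))$, and let $\fl(A)\subset\End(V)$ be its Lie algebra. The next lemma is in the spirit of the centrality arguments used for the congruence subgroup problem.

\begin{lemma}[{\bf Independent factors commute}]\label{lem:commute}
The following statements hold.
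\begin{enumerate}
\item If $\phi\in\Aut(F)$ fixes $A$ pointwise, then $\rho(\phi)$ centralizes $\bL(A)$.
\item The group $\bL(A)$ does not depend on $T$, and $\bL(\phi(A))=\rho(\phi)\bL(A)\rho(\phi)^{-1}$ for all $\phi\in\Aut(F)$.
\item If $A*B$ is a free factor of $F$, then $\bL(A)$ and $\bL(B)$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
The pointwise stabilizer of $A$ is generated by $N(A,T)$ and $\Aut(F(T))$; this follows from the generators for the automorphism group of a free product \cite{FR}. The second group commutes with $\Aut(A)$. The connected group $\bL(A)$ normalizes the finite group $\rho(N(A,T))$, and so centralizes it. This proves (1).

The pointwise stabilizer of $A$ acts transitively on the choices of $T$, so (2) follows from (1). For (3), extend bases of $A$ and $B$ to one basis of $F$. With this choice $\Aut(B)$ fixes $A$ pointwise, and (1) applies.
\end{proof}

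\subsection{Subsurfaces}

Let $S$ be a compact connected oriented surface with $\pi_1(S)=F$. For this ambient surface we treat boundary components as punctures, so that $\Mod(S)<\Out(F)$. We write $\PMod(S)$ for the subgroup that does not permute them. For a subsurface $Z$, pushed into the interior of $S$, we write $\Mod(Z)$ for the group of mapping classes of $S$ supported in $Z$.

Call a connected $\pi_1$-injective subsurface $Z$ \emph{free} if every component of $S-Z$ meets $\partial S$.

\begin{lemma}\label{lem:free}
If $Z$ is free, then $A=\pi_1(Z)$ is a free factor of $F$, and $\Mod(Z)$ lies in the image of $N(A,T)\rtimes\Aut(A)$ in $\Out(F)$ for a suitable $T$. In particular:
\begin{enumerate}
\item if $A$ has rank at least $2$, then $\rho$ maps a finite index subgroup of $\Mod(Z)$ into $\bL(A)$;
\item every Dehn twist of $S$ has finite order under $\rho$.
\end{enumerate}
\end{lemma}

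\begin{proof}
Collapse each component of $S-Z$, starting from $\partial S$. This deformation retracts $S$ onto the union of $Z$ and a graph attached at finitely many points of $\partial Z$. Put the basepoint on $\partial Z$. Then $F=A*F(T)$, where each $t\in T$ is a path in $Z$, followed by a path in the graph, followed by a path in $Z$. A homeomorphism supported in $Z$ preserves $A$ and sends $t$ into $AtA$. This proves the first assertion, and (1) follows because $\rho(N(A,T))$ is finite.

For (2), let $c$ be an essential simple closed curve. Either its annular neighborhood is free, or $c$ bounds a subsurface disjoint from $\partial S$, which is then free. In both cases $T_c$ is a boundary twist of a free subsurface $Z$, so it acts on $A=\pi_1(Z)$ by an inner automorphism. Its outer class therefore lies in the image of $N(A,T)$.
\end{proof}

\section{Norms and pants decompositions}\label{sec:norms}

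This section concerns mapping class groups only. Let $S$ be as above, and let $\PMod(S)\leq M\leq\Mod(S)$. Two pants decompositions differ by a \emph{move in} a four-holed sphere $Z$ if $Z$ is a union of two pairs of pants in each of them, and they agree outside $Z$.

\begin{definition}[{\bf Inert moves}]
Let $\sigma:M\to\GL(E)$ be a representation and let $E_0\subset E$ be a subspace. A move in $Z$ is \emph{inert for $E_0$} if some finite index subgroup of $\Mod(Z)$ fixes $E_0$ pointwise.
\end{definition}

\begin{proposition}[{\bf Inert paths}]\label{prop:inert}
Let $\sigma:M\to\GL(E)$ be a complex representation in which all Dehn twists have finite order. Let $H=\langle f_1,\dots,f_m\rangle<M$ preserve a subspace $E_0$. Suppose there is a pants decomposition $P$ that is joined to each $f_iP$ by a sequence of moves inert for $E_0$. Then $H$ acts virtually unipotently on $E_0$. If $\sigma$ is semisimple, then $H$ acts on $E_0$ through a finite group.
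\end{proposition}

The analytic input is the existence of pluriharmonic maps.

\begin{theorem}[{\bf Pluriharmonic norms}]\label{thm:harmonic}
Let $X$ be a smooth connected complex projective variety. Let $K$ be $\C$ or a finite extension of $\Q_p$, and let $\mathbb E$ be a semisimple local system of $K$-vector spaces on $X$. Then the fibers of $\mathbb E$ carry norms with the following property. For every morphism $C\to X$ from a smooth projective curve, and every nonzero local flat section $v$ of the pullback of $\mathbb E$, the function $\log\|v\|$ is continuous and subharmonic. For $K=\C$, the pullback of $\mathbb E$ to $C$ is semisimple.
\end{theorem}

For $K=\C$ this is due to Corlette \cite{Cor}; see also \cite[\S1]{Sim}. For $p$-adic $K$ it is due to Gromov--Schoen \cite{GS}; see \cite[\S3]{Eys} for reductive representations and pullbacks. These sources provide an equivariant pluriharmonic map from $\widetilde X$ to the symmetric space or building of norms, and its restriction to each curve is harmonic. The formulation above follows because, for fixed $v$, the function $\log\|v\|$ is convex on the space of norms.

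\begin{proof}[Proof of Proposition~\ref{prop:inert}]
There are four steps.

\step{Step 1 (Reduction to the semisimple case):}
Choose a composition series of $E$, and give $E_0$ the induced filtration. The hypotheses pass to $\operatorname{gr}E_0\subset\operatorname{gr}E$. If $H$ has finite image on $\operatorname{gr}E_0$, then it is virtually unipotent on $E_0$. So we may assume that $\sigma$ is semisimple.

Choose a finitely generated field $k\subset\C$ over which $\sigma$ and $E_0$ are defined. Fix an embedding of $k$ in a field $K$ as in Theorem~\ref{thm:harmonic}. In Steps 2 and 3 we take $K$ as the field of scalars. This does not affect semisimplicity.

\step{Step 2 (A norm for each pants decomposition):}
By Selberg's lemma there is a torsion-free subgroup $\Lambda<\PMod(S)$, normal and of finite index in $M$, such that $\sigma(\Lambda)$ is torsion-free. Let $\Tbar$ be the augmented Teichm\"uller space of $S$. Pants decompositions are points of $\Tbar$. The quotient $\Tbar/\Lambda$ is a normal projective variety, finite over the Deligne--Mumford compactification (see \cite{HV}).

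The stabilizer in $\Lambda$ of a point of $\Tbar$ has a finite index subgroup consisting of products of commuting Dehn twists. Its image under $\sigma$ is finite, hence trivial. So $\sigma|_\Lambda$ defines a local system on $\Tbar/\Lambda$.

Let $X\to\Tbar/\Lambda$ be a projective resolution of singularities. The pullback $\mathbb E$ of our local system has monodromy group $\sigma(\Lambda)$, and is semisimple by Clifford's theorem. Give it the norms of Theorem~\ref{thm:harmonic}. Each fiber of the resolution is connected and projective, so any two of its points are joined by a chain of projective curves in it. The local system is trivial on the fiber, and a subharmonic function on a compact Riemann surface is constant. Hence the norms are constant along the fibers. We obtain norms $\|\cdot\|_z$ on $E$, for $z\in\Tbar$, such that
\[\|\sigma(f)v\|_{fz}=\|v\|_z\qquad\text{for all } f\in\Lambda.\]

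\step{Step 3 (The effect of a move):}
Suppose that $P$ and $P'$ differ by a move in $Z$, and that $v\neq0$ has finite $\Mod(Z)$-orbit. We claim that $\|v\|_P=\|v\|_{P'}$.

Let $\Tbar_Z\subset\Tbar$ be the locus where all curves of $P$, except possibly the one inside $Z$, are pinched. It is a copy of the upper half-plane together with its rational cusps, and it contains $P$ and $P'$. Let $\Delta<\Lambda\cap\Mod(Z)$ be a finite index subgroup fixing $v$. Then $C=\Tbar_Z/\Delta$ is a smooth projective curve mapping to $\Tbar/\Lambda$. Choose a smooth connected projective curve $C'$ and a surjection $C'\to C$ such that $C'\to\Tbar/\Lambda$ lifts to $X$. The vector $v$ gives a global flat section over $C'$. Its log-norm is subharmonic, hence constant. This proves the claim.

Now define
\[|v|_P=\max_{f\in M}\|\sigma(f)v\|_{fP}.\]
Each term depends only on the coset $\Lambda f$, so this is a norm. It satisfies $|\sigma(f)v|_{fP}=|v|_P$ for all $f\in M$. Applying the claim to each translate $fZ$ shows that an inert move does not change the restriction of this norm to $E_0$. So for $v\in E_0$ and the decomposition $P$ of the proposition,
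\[|\sigma(f_i)v|_P=|\sigma(f_i)v|_{f_iP}=|v|_P.\]
Thus $H$ preserves a norm on $E_0$, for every choice of $k\to K$.

\step{Step 4 (Finiteness):}
Let $\lambda$ be an eigenvalue of an element of $H$ on $E_0$. We may assume that $\lambda\in k$. If $\lambda$ is not a root of unity, then \cite[Lemma 4.1]{Tits} gives an embedding $k\to K$ with $|\lambda|\neq1$, contradicting Step 3. Step 3 with $K=\C$ also shows that elements of $H$ are diagonalizable on $E_0$. So the image of $H$ in $\GL(E_0)$ is a finitely generated torsion group, and it is finite by Schur's theorem.
\end{proof}

We record one more consequence of this construction.

\begin{lemma}\label{lem:semisimple}
Let $\sigma:M\to\GL(E)$ be a semisimple complex representation in which Dehn twists have finite order, and let $Z$ be a four-holed sphere supporting a move. If $\sigma(\Mod(Z))$ is virtually unipotent, then it is finite.
\end{lemma}

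\begin{proof}
Form the curve $C'$ as in Step 3, with $K=\C$ and $\Delta=\Lambda\cap\Mod(Z)$. The pullback of $\mathbb E$ to $C'$ is semisimple by Theorem~\ref{thm:harmonic}, and its monodromy group has finite index in $\sigma(\Mod(Z))$. A virtually unipotent group that acts semisimply is finite.
\end{proof}

\section{Braid groups}\label{sec:braids}

We return to a representation $\rho$ satisfying \eqref{eq:standing}. In this section $S$ is a disk with $n$ holes in a row, and $x_1,\dots,x_n$ are the usual generators of $\pi_1(S)$. The half twist $s_i\in B_n$ acts by
\[x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},\]
and fixes the other generators. We take $M$ to be the image of $B_n$ in $\Mod(S)$.

A curve is \emph{round} if it is a round circle enclosing an interval of holes. A pants decomposition is round if all of its curves are. Round decompositions correspond to the bracketings of $x_1\cdots x_n$, so any two are joined by a sequence of \emph{round moves}
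\[(w_1w_2)w_3\ \longleftrightarrow\ w_1(w_2w_3).\]
Here $J_1,J_2,J_3$ are adjacent nonempty intervals, and $w_l$ is the product in increasing order of the $x_i$ with $i\in J_l$. This move takes place in a free four-holed sphere with fundamental group $\langle w_1,w_2,w_3\rangle$.

\subsection{Sparse colorings}

A \emph{coloring} is a function $\kappa:\{1,\dots,n\}\to\{1,\dots,5,\infty\}$. For $1\leq j\leq5$ let
\[u_j(\kappa)=\prod_{i\,:\,\kappa(i)\leq j}x_i,\]
with the factors in increasing order of $i$. Put $A(\kappa)=\langle u_1(\kappa),\dots,u_5(\kappa)\rangle$.

\begin{definition}[{\bf Sparse}]
A coloring is \emph{sparse} if it satisfies the following conditions.
\begin{enumerate}
\item Each of the colors $1,\dots,5$ is used exactly three times.
\item There is at most one $i$ for which $\kappa(i)$ and $\kappa(i+1)$ are both finite, and for this $i$ they are different.
\end{enumerate}
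\end{definition}

\begin{lemma}\label{lem:sparse}
If $\kappa$ is sparse, then $A(\kappa)$ is a free factor of rank $5$, and every round move is inert for the subspace $\fl(A(\kappa))\subset\End(V)$.
\end{lemma}

\begin{proof}
Fix a round move. By Lemmas~\ref{lem:commute}(3) and~\ref{lem:free}(1), it is enough to show that $u_1,\dots,u_5,w_1,w_2,w_3$ are part of a basis of $F$.

Call $J_l$ \emph{bare} if it has no position of color $\infty$. No three consecutive positions have finite color, so at most two of the $J_l$ are bare. A bare interval contains each color at most once. Hence for each $j\leq5$ there is a position $p_j$ of color $j$ that lies in no bare interval.

In a basis, we may replace a letter by any word in that basis that involves the letter exactly once. Starting from $x_1,\dots,x_n$, make the following replacements in order.
\begin{enumerate}
\item For each $J_l$ that is not bare, replace a letter of color $\infty$ in $J_l$ by $w_l$.
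\item For $j=5,4,\dots,1$, replace $x_{p_j}$ by $u_j$.
\item For each bare $J_l$, replace one of its letters by $w_l$.
\end{enumerate}
At each stage the new word uses only letters $x_i$ that have not yet been replaced. So the result is a basis.
\end{proof}

\begin{lemma}\label{lem:swap}
Suppose that $\kappa(i)\neq\kappa(i+1)$, and let $\kappa'$ be obtained by exchanging these two values. Then one of $s_i$ and $s_i^{-1}$ sends $u_j(\kappa)$ to $u_j(\kappa')$ for all $j$.
\end{lemma}

\begin{proof}
By symmetry assume that $\kappa(i)<\kappa(i+1)$. Each $u_j(\kappa)$ contains either the subword $x_ix_{i+1}$, or the letter $x_i$ without $x_{i+1}$, or neither letter. The half twist $s_i$ fixes $x_ix_{i+1}$ and sends $x_i$ to $x_{i+1}$.
\end{proof}

\subsection{Realizing braids by inert moves}

The following is the key step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:B5}
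The group $B_5<\Aut(F_5)<\Aut(F)$ has virtually unipotent image under $\rho$.
\end{proposition}

\begin{proof}
Let $\kappa_0$ be the coloring that has the colors $1,1,1,2,2,2,\dots,5,5,5$ in positions $1,3,5,\dots,29$, and the color $\infty$ elsewhere. It is sparse. Let $A=A(\kappa_0)$, and let $\alpha_j$ be the ordered product of the three letters of color $j$. Then $u_j(\kappa_0)=\alpha_1\cdots\alpha_j$, so $\alpha_1,\dots,\alpha_5$ is a basis of $A$. After conjugating in $\Aut(F)$, we may take $B_5$ to act on this basis.

\step{Step 1 (Exchanging two colors):}
For $1\leq m\leq4$, let $\kappa_m$ be $\kappa_0$ with the colors $m$ and $m+1$ interchanged. Two different finite colors $a,b$ in neighboring odd positions can be exchanged by three adjacent transpositions:
\[(a,\infty,b)\to(a,b,\infty)\to(b,a,\infty)\to(b,\infty,a).\]
Hence there is a sequence of sparse colorings $\kappa_0=\kappa^0,\kappa^1,\dots,\kappa^L=\kappa_m$ in which consecutive terms are related as in Lemma~\ref{lem:swap}. That lemma gives braids $h_0=1,h_1,\dots,h_L$ with
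\[h_{t+1}=s_{i_t}^{\pm1}h_t\qquad\text{and}\qquad h_t(u_j(\kappa_0))=u_j(\kappa^t).\]
Put $g_m=h_L$. We have $u_j(\kappa_m)=u_j(\kappa_0)$ for $j\neq m$, while $u_m(\kappa_m)=\alpha_1\cdots\alpha_{m-1}\alpha_{m+1}$. So $g_m$ preserves $A$ and acts on it by
\[\alpha_m\mapsto\alpha_{m+1},\qquad\alpha_{m+1}\mapsto\alpha_{m+1}^{-1}\alpha_m\alpha_{m+1},\]
fixing the other $\alpha_j$. This is the $m$-th generator of $B_5$. By Lemma~\ref{lem:commute}(1), that generator and $g_m$ act in the same way on $\fl(A)$.

\step{Step 2 (An inert path):}
Round moves are inert for $\fl(A(\kappa^t))=h_t\cdot\fl(A)$, by Lemma~\ref{lem:sparse}. So any two members of the family
\[\mathcal P_t=\{h_t^{-1}P: P\text{ round}\}\]
are joined by moves that are inert for $\fl(A)$.

The half twist $s_i$ fixes every round decomposition that contains the round curve about holes $i$ and $i+1$. Hence $\mathcal P_t$ and $\mathcal P_{t+1}$ intersect. It follows that any round decomposition $P$ is joined to $g_m^{-1}P$ by moves inert for $\fl(A)$.

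\step{Step 3 (Conclusion):}
Apply Proposition~\ref{prop:inert} with $E=\End(V)$, $E_0=\fl(A)$ and $f_m=g_m^{-1}$. Dehn twists have finite order by Lemma~\ref{lem:free}(2). We find that $B_5$ acts virtually unipotently on $\fl(A)$.

A finite index subgroup of $\rho(B_5)$ lies in $\bL(A)$. The kernel of the adjoint action of $\bL(A)$ is its center. Since $A$ has rank $5$, the identity component of this center is unipotent by \eqref{eq:radical}. So $\rho(B_5)$ is virtually unipotent.
\end{proof}

\begin{corollary}\label{cor:four}
Let $S'$ be any compact oriented surface with $\pi_1(S')=F$, and let $Z\subset S'$ be a free four-holed sphere. Then $\rho(\Mod(Z))$ is virtually unipotent.
\end{corollary}

\begin{proof}
Let $A=\pi_1(Z)$. For a suitable basis of $A$, homeomorphisms supported in $Z$ act on $A$ through $B_3$. By Lemma~\ref{lem:free}, the group $\rho(\Mod(Z))$ lies in $\rho(N(A,T))\rho(B_3)$. This contains $\rho(B_3)$ with finite index, and $B_3$ is conjugate into $B_5$.
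\end{proof}

\begin{corollary}\label{cor:Bn}
The group $\rho(B_n)$ is virtually unipotent.
\end{corollary}

\begin{proof}
Let $\sigma:M\to\GL(E)$ be the semisimplification of $\rho|_M$. Since $S$ is planar, every four-holed sphere supporting a move is free. By Corollary~\ref{cor:four} and Lemma~\ref{lem:semisimple}, every move is inert for all of $E$. Any two pants decompositions of a planar surface are joined by such moves \cite{HT}. Proposition~\ref{prop:inert} now shows that $\sigma(M)$ is finite.
\end{proof}

\section{The case of positive genus}\label{sec:genus}

In positive genus not every four-holed sphere is free, and moves in four-holed spheres do not connect all pants decompositions. We use a disk-pushing subgroup instead.

\begin{proposition}\label{prop:genus}
If $2\leq 2g\leq n-4$, then $\rho(\Mod(\Sigma_g^1))$ is virtually unipotent.
\end{proposition}

\begin{proof}
Let $W$ be a surface of genus $g$ with three boundary curves $y,z_1,z_2$. Glue a connected planar surface $W'$ to $W$ along all three, leaving $n-2g-3\geq1$ boundary components of $W'$ unglued. The result $S$ has genus $g+2$ and $\pi_1(S)\cong F$.

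Choose $\Sigma\cong\Sigma_g^1$ in the interior of $W$. It is free and has one boundary curve. In the proof of Lemma~\ref{lem:free} we can thus attach the graph to $\Sigma$ at the basepoint alone. So $\Mod(\Sigma)<\Out(F)$ is conjugate to the image of the standard $\Mod(\Sigma_g^1)$.

Let $\sigma:\PMod(S)\to\GL(E)$ be the semisimplification of the restriction of $\rho$. We will show that $\sigma(\Mod(\Sigma))$ is finite.

\step{Step 1 (The pushing subgroup has finite image):}
Let $\widehat W$ be $W$ with $y$ capped off by a disk $D$. Let $\Pi<\Mod(W)$ be generated by $T_y$ and the mapping classes that push $D$ around loops in $\widehat W$. This is a finitely generated normal subgroup of $\Mod(W)$.

Cut $\widehat W$ into a chain of $g$ two-holed tori running from $z_1$ to $z_2$. Cut each of these along two curves into two pairs of pants, one adjacent to each of its boundary curves. Call the resulting pants decomposition $Q$. If one pair of pants $R$ of $Q$ is removed, each remaining piece contains $z_1$ or $z_2$. So if $D\subset R$, then the four-holed sphere $R-D$ has connected complement in $S$, and it is free. By Corollary~\ref{cor:four} and Lemma~\ref{lem:semisimple}, moves in $R-D$ are inert for $E$.

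Fix a pants decomposition of $W'$. Whenever $D$ is centered on an interior curve of $Q$, we get a pants decomposition of $S$ by replacing that curve with two parallel copies, one on each side of $D$. Pushing $D$ across a pair of pants $R$, from one such position to another, changes this decomposition by a move in $R-D$. Every loop in $\widehat W$ is homotopic to a concatenation of such crossings. So Proposition~\ref{prop:inert}, with $E_0=E$, shows that $\sigma(\Pi)$ is finite.

\step{Step 2 (Centrality):}
Let $\mathbf M$ be the identity component of the closure of $\sigma(\Mod(\Sigma))$. It normalizes the finite group $\sigma(\Pi)$, and so centralizes it.

Choose curves $b,c'\subset\Sigma$ that meet once. Let $c$ be the band sum of $c'$ and $y$ along an arc in $W$ that misses $b$ and crosses $\partial\Sigma$ once. Let $e$ be a curve that crosses each of $y$ and $z_1$ once, and misses both $\Sigma$ and the arc. Then $c$ meets each of $e$ and $b$ once. Also $T_cT_{c'}^{-1}\in\Pi$, since $c$ and $c'$ are isotopic in $\widehat W$.

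The group $H=\langle\Mod(\Sigma),\Pi,T_e\rangle$ contains $T_c$, and $\sigma(H)$ normalizes $\mathbf M$. The elements of $H$ whose images centralize $\mathbf M$ form a normal subgroup $H_0$, which contains $T_e$. By the braid relations, $T_e$, $T_c$ and $T_b$ are conjugate in $H$. Hence $T_b\in H_0$. The conjugates of $T_b$ in $\Mod(\Sigma)$ generate $\Mod(\Sigma)$, so $\Mod(\Sigma)<H_0$.

Thus the center of $\sigma(\Mod(\Sigma))$ has finite index, and so its commutator subgroup is finite. The group is also generated by finitely many elements of finite order, namely images of Dehn twists. It is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume \eqref{eq:standing}. Corollary~\ref{cor:Bn} and Proposition~\ref{prop:genus} treat $B_n$ and $\Mod(\Sigma_g^1)$. The group $\rho(\Inn(F_2))$ is finite, since it lies in $\rho(N(F_2,T))$. The subgroup $\Inn(F_2)\cdot\Mod(\Sigma_1^1)$ has index $2$ in $\Aut(F_2)$. So $\rho(\Aut(F_2))$ is virtually unipotent as well.
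\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Let $\rho'$ be the representation of $\Aut(F_n)$ induced from $\rho$. The normal core of $\Gamma$ acts in $\rho'$ by block diagonal matrices, with blocks in $\rho(\Gamma)$. Nontrivial unipotent matrices have infinite order, so the image of $\rho'$ contains none.

By Theorem~\ref{thm:main}(1), the group $\rho'(U)$ is finite. By Theorem~\ref{thm:main}(2), the group $\rho'(H)$ is virtually unipotent, and hence finite. Since $\rho$ is a summand of $\rho'|_\Gamma$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:limits}
Lemma~\ref{lem:commute} holds for all automorphisms of a free factor. The restriction to subgroups of surface type comes from Proposition~\ref{prop:inert}, which uses the complex geometry of moduli space. We do not know a replacement for it that applies to automorphisms not realized on a surface, and so we leave the following open.
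\end{remark}

\begin{question}
Let $n$ be large, and let $\rho$ be a semisimple representation of $\Aut(F_n)$ with $\rho(U)$ finite. Must $\rho$ have finite image?
\end{question}

{\small
\begin{thebibliography}{KNO}

\bibitem[AG]{AG} N. Avni and T. Gelander, Nielsen orbits and invariant measures in compact Lie groups, arXiv:2612.18938.

\bibitem[Cor]{Cor} K. Corlette, Flat $G$-bundles with canonical metrics, \emph{J. Differential Geom.} 28 (1988).

\bibitem[Eys]{Eys} P. Eyssidieux, Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe, \emph{Invent. Math.} 156 (2004).

\bibitem[FH]{FH} B. Farb and S. Hensel, Finite covers of graphs, their primitive homology, and representation theory, arXiv:1610.08819.

\bibitem[FP]{FP} E. Formanek and C. Procesi, The automorphism group of a free group is not linear, \emph{J. Algebra} 149 (1992).

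\bibitem[FR]{FR} D. I. Fouxe-Rabinovitch, \"Uber die Automorphismengruppen der freien Produkte I, II, \emph{Mat. Sbornik} 8 (1940) and 9 (1941).

\bibitem[Fun]{Fun} L. Funar, On the TQFT representations of the mapping class groups, \emph{Pacific J. Math.} 188 (1999).

\bibitem[GS]{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, \emph{Publ. Math. IH\'ES} 76 (1992).

\bibitem[GL]{GL} F. Grunewald and A. Lubotzky, Linear representations of the automorphism group of a free group, \emph{Geom. Funct. Anal.} 18 (2009).

\bibitem[Han]{Han} L. Hanany, Representations of $\Aut(F_n)$ and the baby Wiegold conjecture, arXiv:2612.18979.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, A presentation for the mapping class group of a closed orientable surface, \emph{Topology} 19 (1980).

\bibitem[HV]{HV} V. Hinich and A. Vaintrob, Augmented Teichm\"uller spaces and orbifolds, \emph{Selecta Math.} 16 (2010).

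\bibitem[KKN]{KKN} M. Kaluba, D. Kielak and P. W. Nowak, On property (T) for $\Aut(F_n)$ and $\mathrm{SL}_n(\Z)$, \emph{Ann. of Math.} 193 (2021).

\bibitem[KNO]{KNO} M. Kaluba, P. W. Nowak and N. Ozawa, $\Aut(F_5)$ has property (T), \emph{Math. Ann.} 375 (2019).

\bibitem[LR]{LR} B. Lasell and M. Ramachandran, Observations on harmonic maps and singular varieties, \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996).

\bibitem[Liu]{Liu} Y. Liu, Virtual homological spectral radius of surface automorphisms, \emph{J. Amer. Math. Soc.} 33 (2020).

\bibitem[Lub]{Lub} A. Lubotzky, Dynamics of $\Aut(F_n)$ actions on group presentations and representations, in \emph{Geometry, rigidity, and group actions}, University of Chicago Press, 2011.

\bibitem[MP]{MP} J. Malestein and A. Putman, Simple closed curves, finite covers of surfaces, and power subgroups of $\Out(F_n)$, \emph{Duke Math. J.} 168 (2019).

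\bibitem[Sim]{Sim} C. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} 75 (1992).

\bibitem[Ti]{Tits} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972).

\end{thebibliography}
}
\end{document}
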